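\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Hodge numbers and plurigenera distinguish K\"ahler from projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

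\begin{abstract}
In every sufficiently large dimension, we construct compact K\"ahler manifolds whose Hodge numbers and plurigenera are not those of any smooth complex projective variety. The Kodaira problem therefore has a negative answer already for these numerical invariants. The obstruction is a norm condition over CM fields, and it is invisible modulo every integer.
\end{abstract}

\maketitle

\section{Introduction}

The classical numerical invariants of a compact K\"ahler manifold $X$ are its Hodge numbers and its plurigenera,
\[ h^{p,q}(X)=\dim H^q(X,\Omega_X^p),\qquad P_k(X)=\dim H^0(X,\omega_X^{\otimes k}). \]
In what follows, K\"ahler manifolds are compact and connected. The construction problem \cite{Sim} asks which values the Hodge numbers can take. It can be posed for K\"ahler manifolds or for smooth complex projective varieties.

So far the two versions have had the same answers. Kotschick and Schreieder \cite{KS} found the same linear relations in both classes, and Schreieder \cite{Sch} realized large parts of an arbitrary Hodge diamond by projective varieties. Paulsen and Schreieder \cite{PS} solved the problem modulo any integer, again by projective varieties. Thus neither class satisfies unexpected congruences or polynomial relations. In dimension at most three the two sets of Hodge diamonds are equal, because every K\"ahler manifold deforms to a projective one \cite{Kod,Lin}.

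In higher dimensions such deformations need not exist. Voisin \cite{Voi04} constructed K\"ahler manifolds that do not even have the cohomology ring of a projective variety; see \cite{Voi06,Ogu,Voi21} for further examples and refinements. Her obstruction is read off from the cup product, and it leaves open whether the two classes differ numerically:

\begin{question}\label{question}
Given a K\"ahler manifold, is there a smooth complex projective variety with the same Hodge numbers and the same plurigenera?
\end{question}

We answer this in the negative.

\begin{theorem}\label{thm:main}
In every sufficiently large dimension $n$, there is a K\"ahler manifold $X_0$ such that no smooth complex projective variety has the same Hodge numbers and the same plurigenera as $X_0$. For each such $n$, there are examples with infinitely many different Hodge diamonds.
\end{theorem}

The obstruction is number theoretic. The Hodge diamond of $X_0$ encodes three positive integers. If a projective variety had the invariants of $X_0$, then, up to bounded powers of $2$, these integers would be of the form $\delta\bar\delta$ for algebraic integers $\delta$ in one totally real or CM field of degree at most six. On the K\"ahler side they are fixed multiples of norms from a quartic field with Galois group $S_4$, and we choose them so that no such field exists. In agreement with \cite{PS}, no congruence detects this:

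\begin{proposition}\label{prop:cong}
Let $X_0$ be one of the manifolds constructed for Theorem~\ref{thm:main} and let $r\ge2$. There is a smooth complex projective variety with the plurigenera of $X_0$ whose Hodge numbers are congruent to those of $X_0$ modulo $r$.
\end{proposition}

We do not know whether Theorem~\ref{thm:main} holds for Hodge numbers alone. The plurigenera enter only in Lemma~\ref{lem:fibration}, where they control the birational type. Hodge numbers do not suffice for that purpose, as the rational cohomology tori of \cite{DJL} show. We have made no attempt to keep the dimension small; the proof works for $n\ge10^{99}$.

The idea of blowing up subtori in a power of a torus with multiplication by a non-CM field is Voisin's \cite{Voi04}. She recovers the subtori from the cup product. Our main task is to recover them from numbers alone, on an arbitrary projective variety. To this end we arrange the subtori as one orbit of a finite group, so that there is only one exceptional divisor. We also add a large auxiliary torus, which makes the traces of the individual group elements visible in the ordinary Hodge numbers.

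The manifolds $X_0$ are constructed in Section~\ref{sec:construction}. Now let $X$ be a projective variety with the same invariants. In Section~\ref{sec:outer} we show that its outer Hodge numbers and plurigenera make it birational to a bundle of abelian varieties over a curve. In Section~\ref{sec:inner} we show that its inner Hodge numbers make it the blow-up of this bundle along a family of abelian subvarieties, with prescribed intersection numbers. In Section~\ref{sec:arith} we show that suitable intersection numbers are impossible on an abelian variety.

\section{The K\"ahler manifolds}\label{sec:construction}

If a finite group acts on a K\"ahler manifold $V$, we put
\[ h_\gamma(V)=\sum_{p,q}\tr\bigl(\gamma\mid H^{p,q}(V)\bigr)\,x^py^q,\qquad o_\gamma(V)=h_\gamma(V)|_{y=0}, \]
and we omit the subscript for $\gamma=1$. By mixed Hodge theory \cite{Del,Fjk}, $h_\gamma$ extends to algebraic varieties, and to Zariski locally closed subsets of K\"ahler manifolds, so as to be additive in invariant stratifications. We write $\wh V$ for an equivariant resolution of a projective variety $V$. The polynomial $o_\gamma(\wh V)$ does not depend on its choice. We abbreviate
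\[ u=(1+x)(1+y),\qquad s=s(x,y)=xy+\dots+(xy)^{15}. \]

Two standard facts are used throughout. First, let $V\to V'$ be a principal bundle under a torus $K$ with $V$ K\"ahler. We call it equivariant if the group acts compatibly on $V$, on $V'$ and, by group automorphisms, on $K$. In that case $h_\gamma(V)=h_\gamma(K)h_\gamma(V')$, because the Leray spectral sequence degenerates. Second, if $\Gamma$ acts freely on a curve $\wt C$ with quotient of genus $g$, then $H^{1,0}(\wt C)\cong\CC\oplus\CC[\Gamma]^{g-1}$. In particular $h_\gamma(\wt C)=u$ for $\gamma\ne1$.

\subsection*{The group and the auxiliary torus}
Let $\Psi=\mathbb F_2^4$, with basis $e_0,\dots,e_3$. Let $G'$ be the group of the $32$ functions $(-1)^\ell\colon\Psi\to\{\pm1\}$ with $\ell$ affine linear. It contains the constants $\pm1$. Put $G=G'\times\langle\iota\rangle$ with $\iota$ of order two. Choose a basis $\chi_1,\dots,\chi_6$ of the character group of $G$ with $\chi_l(\iota)=-1$ for all $l$. This identifies $G$ with $\{\pm1\}^6$.

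Choose integers $m_1,\dots,m_6$ with
\begin{equation}\label{eq:ml}
m_l\ge(R_l+2)^2,\qquad\text{where } R_l=32+m_{l+1}+\dots+m_6.
\end{equation}
Put $m=\sum m_l$ and $n=m+33$. Every $n\ge10^{99}$ arises in this way. Let $M_0$ be a product of $m$ elliptic curves, on $m_l$ of which $G$ acts by $\chi_l$. Then
\[ h_\gamma(M_0)=\phi_\gamma(x)\phi_\gamma(y),\qquad \phi_\gamma(x)=(1+x)^{m-b_\gamma}(1-x)^{b_\gamma},\qquad b_\gamma=\sum_{\chi_l(\gamma)=-1}m_l. \]
We have $b_1=0$ and $b_\iota=m$. By \eqref{eq:ml}, any two of the numbers $b_\gamma$ differ by more than $1000$.

We say that a polynomial in $x$ with coefficients in $\CC[y]$ has \emph{type $\gamma$} if it has degree at most $m+100$ and vanishes to order at least $b_\gamma-100$ at $x=1$ and at least $m-b_\gamma-100$ at $x=-1$.

\begin{lemma}\label{lem:sep}
A polynomial can be written in at most one way as $\sum_{\gamma\in G}Q_\gamma$ with $Q_\gamma$ of type $\gamma$.
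\end{lemma}
\begin{proof}
The polynomials of type $\gamma$ form a vector space. A non-zero one vanishes at $x=1$ to an order in $[b_\gamma-100,b_\gamma+200]$. These intervals are disjoint.
\end{proof}

\subsection*{The subtori}
Let $F=\QQ(\theta)$ with $\theta^4+\theta+1=0$. This field is totally imaginary and its Galois closure has group $S_4$. We write $\Nm$ for its norm to $\QQ$. An isomorphism $F\otimes\mathbb R\cong\CC^2$ makes $T=(F\otimes\mathbb R)/\OO_F$ a two-dimensional complex torus. Put $A_0=T^\Psi$, a torus of dimension $32$. An element $\gamma\in G'$ acts by multiplying the coordinate $\psi$ by $\gamma(\psi)$, and $\iota$ acts trivially.

Fix vectors $v_\psi\in\ZZ^8$ for $\psi\in\Psi\setminus\{0\}$ which include the standard basis and of which any eight are linearly independent. For a parameter $z=(z_0,\dots,z_3)\in\OO_F^4$, put $v_0=\sum z_iv_{e_i}$. The matrix with rows $v_\psi$ defines an embedding $T^8\to A_0$. Let $B_0$ be its image.

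A non-constant $\gamma\in G'$ takes the value $-1$ exactly eight times. Let $\Delta_\gamma$ be the determinant of the corresponding eight rows. If $\gamma(0)=1$, this is a non-zero integer independent of $z$. If $\gamma(0)=-1$, then
\begin{equation}\label{eq:Delta}
\Delta_\gamma=\sum_{\gamma(e_i)=1}c_{\gamma,i}z_i
\end{equation}
is a non-empty sum with non-zero integer coefficients. We call $z$ \emph{admissible} if all $\Delta_\gamma$ are non-zero, and we assume this from now on. Then $1-\gamma\colon B_0\to(1-\gamma)A_0$ is an isogeny of degree
\begin{equation}\label{eq:f}
f_\gamma=2^{32}\Nm(\Delta_\gamma).
\end{equation}
Applying this to $\gamma$ and $-\gamma$, we see that the tangent space of $B_0$ contains no eigenvector of $\gamma$. Hence $B_0\cap\gamma B_0$ is finite.

\begin{lemma}\label{lem:generic}
For general $a_0\in A_0$, no three of the $32$ submanifolds $\gamma(B_0+a_0)$, $\gamma\in G'$, have a common point. Two of them are disjoint if their indices differ by the factor $-1$, and otherwise they meet transversally in finitely many points.
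\end{lemma}
\begin{proof}
The second assertion holds as soon as $2a_0\notin B_0$. So a triple point gives, after applying an element of $G'$, a point $w\in B_0+a_0$ with $(1-\gamma)w,(1-\gamma')w\in B_0$, where $\gamma$, $\gamma'$ and $\gamma\gamma'$ are non-constant. These two conditions define a closed subgroup $\Xi\subset A_0$. Its tangent space is the common fixed space of $\gamma$ and $\gamma'$, which has dimension $8$. It suffices to choose $a_0$ outside the finitely many proper subgroups $\Xi+B_0$.
\end{proof}

Fix $g>2^{n+1}$ and an \'etale $G$-cover $\wt C_0\to C_0$ of a curve of genus $g$. Its genus is $\tilde g=64(g-1)+1$. Put $\cB_0=A_0\times\wt C_0$. Let $Y_0\to\cB_0$ be the blow-up of the product of the ideals of the submanifolds $\gamma(B_0+a_0)\times\wt C_0$. By Lemma~\ref{lem:generic}, it is locally a fibre product of at most two transversal smooth blow-ups. Hence $Y_0$ is a K\"ahler manifold, and $G$ acts freely on it. We define
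\[ X_0=(M_0\times Y_0)/G,\qquad \cA_0=(M_0\times\cB_0)/G. \]
These are K\"ahler manifolds of dimension $n$, and $X_0\to\cA_0$ is bimeromorphic. The canonical bundle of $\cA_0$ is the pull-back of $\omega_{C_0}$ twisted by a torsion line bundle on $C_0$. Therefore
\begin{align}
P_k(X_0)&=(2k-1)(g-1)\quad\text{for }k\ge2,\label{eq:Pk}\\
h(X_0)&=\frac1{64}\sum_{\gamma\in G}\phi_\gamma(x)\phi_\gamma(y)\,h_\gamma(Y_0).\label{eq:hX0}
\end{align}

\subsection*{Hodge numbers}
We compute $h_\gamma(Y_0)$ in a generality that we shall need again. Let $G$ act freely on a curve $\wt C$. Let $\cB\to\wt C$ be an equivariant K\"ahler principal bundle under a torus $A$ of dimension $32$. Let $S_1\subset\cB$ be a principal subbundle under a subtorus $B$ of dimension $16$, whose stabilizer in $G$ is $\langle\iota\rangle$. We call the submanifolds $S_\gamma=\gamma S_1$, $\gamma\in G'$, the \emph{sheets}. If $\gamma B\cap\gamma'B$ is finite, then $S_\gamma\cap S_{\gamma'}$ is transversal and finite \'etale over $\wt C$. Let $\Sigma$ be the union of these intersections, and let $\nu_\gamma$ be the number of its $\gamma$-stable components.

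\begin{lemma}\label{lem:hodge}
Assume that no three sheets meet and that all other intersections of two sheets lie in finitely many fibres over $\wt C$. Let $Y$ be the normalized blow-up of the product of the ideals of the sheets. Then
\begin{equation}\label{eq:hgamma}
h_\gamma(Y)=h_\gamma(\cB)+\nu_\gamma\,u\,s(x^2,y^2)\qquad\text{for }\gamma\in G'\setminus\{1\}.
\end{equation}
If those other intersections are empty, then also
\begin{equation}\label{eq:hone}
h_\gamma(Y)=h_\gamma(\cB)+32\,s\,h_\gamma(S_1)+s^2h_\gamma(\Sigma)\qquad\text{for }\gamma\in\{1,\iota\}.
\end{equation}
\end{lemma}
\begin{proof}
Stratify $\cB$ by the number of sheets through a point. Outside the exceptional fibres over $\wt C$, the fibres of $Y\to\cB$ are a point, $\PP^{15}$ and $\PP^{15}\times\PP^{15}$. Additivity gives \eqref{eq:hone}, since $\iota$ preserves every sheet.

An element $\gamma\in G'\setminus\{1\}$ acts freely on $\wt C$ and on the set of sheets. So neither a finite $G$-stable set of fibres over $\wt C$ nor the middle stratum contributes to $h_\gamma$. Over a $\gamma$-stable component $\Sigma'$ of $\Sigma$, the element $\gamma$ exchanges the two factors $\PP^{15}$. Its trace on their cohomology is $1+s(x^2,y^2)$, and $h_\gamma(\Sigma')=u$. This gives \eqref{eq:hgamma}.
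\end{proof}

For $Y_0$, all components of $\Sigma$ are sections over $\wt C_0$. A non-constant $\gamma$ exchanges $16$ pairs of sheets, and it has $f_\gamma$ fixed points on $B_0+a_0$. Hence
\begin{equation}\label{eq:nu}
\nu_\gamma=16f_\gamma\qquad\text{for }Y_0.
\end{equation}
The next two sections prove that these numbers can be transferred to an abelian variety:

\begin{theorem}\label{thm:rigid}
Suppose that a smooth complex projective variety $X$ has the Hodge numbers and plurigenera of $X_0$. Then there are an abelian variety $A$ with a linear $G'$-action such that $H^{1,0}(A)\cong H^{1,0}(A_0)$ as representations, and an abelian subvariety $B\subset A$ of dimension $16$, such that $1-\gamma\colon B\to(1-\gamma)A$ is an isogeny of degree $f_\gamma$ for every non-constant $\gamma\in G'$.
\end{theorem}

\section{Outer Hodge numbers and plurigenera}\label{sec:outer}

Let $X$ be as in Theorem~\ref{thm:rigid}. We first determine its birational type.

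\begin{proposition}\label{prop:outer}
There is a birational morphism $a\colon X\to\cA=\wt\cA/G$, where $\wt\cA\to\wt C$ is a projective equivariant principal bundle under an abelian variety $A'$, the curve $\wt C$ is an \'etale $G$-cover of a curve $C$ of genus $g$, and $H^{1,0}(A')\cong H^{1,0}(M_0\times A_0)$ as representations of $G$. In particular $h(\cA)=h(\cA_0)$.
\end{proposition}

Such a variety $\cA$ contains no rational curves, so every rational map from $X$ to it is a morphism. We may therefore blow up $X$ freely in this section. Put $d=n-1$.

\begin{lemma}\label{lem:fibration}
There is a fibration $f\colon X\to C$ over a curve of genus $g$ whose very general fibre $X_t$ has Kodaira dimension zero. Every fibre has a component of multiplicity one. The local system $H^1(X_t,\QQ)$ extends to a local system on $C$ with finite monodromy.
\end{lemma}
\begin{proof}
By \eqref{eq:Pk}, $X$ has Kodaira dimension one. Let $f\colon X\to C$ be its Iitaka fibration. We have $p_g(X)=p_g(X_0)\ge g-1>0$, so all plurigenera of a very general fibre equal $1$. The line bundle $L=f_*\omega_{X/C}$ has non-negative degree \cite{Fuj}. For $t\in C$, view a local generator $\sigma$ of $L$ as a section of $\omega_{X/C}$, and put
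\[ \epsilon_t=\min_D\frac{\operatorname{ord}_D\sigma}{\operatorname{mult}_DX_t}\in[0,1), \]
where $D$ runs through the components of $X_t$. With $\Delta=\sum\epsilon_t[t]$, we have $f_*\omega_{X/C}^{\otimes k}=L^{\otimes k}(\lfloor k\Delta\rfloor)$. For large and divisible $k$, Riemann--Roch gives
\[ P_k(X)=k\bigl(2g(C)-2+\deg L+\deg\Delta\bigr)+1-g(C). \]
Comparison with \eqref{eq:Pk} yields $g(C)=g$, $\deg L=0$ and $\Delta=0$.

The $L^2$-metric on $L$ has a semipositive curvature current on all of $C$ \cite{Fuj}. As $\deg L=0$, this current vanishes. So near any point of $C$ we can choose the generator $\sigma$ with $\|\sigma_t\|=1$. By Griffiths' curvature formula, $\sigma$ is then flat for the Gauss--Manin connection.

A general fibre has $P_1=P_2=1$. By \cite[Theorem~1.2 and Proposition~2.1]{EL}, this implies that cup product with $\sigma_t$ is injective on $H^{0,1}(X_t)$. Thus $H^{1,0}(X_t)$ is the kernel of the flat map $\sigma\cup\colon H^1\to H^{d+1}$, and so it is a flat subbundle. The monodromy on $H^1$ is therefore unitary. Being also integral, it is finite.

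Fix a point of $C$ with local coordinate $t$. Since $\Delta=0$, the fibre $X_{t=0}$ has a component $D$ along which $\sigma$ does not vanish. Near a general point of $D$, choose coordinates with $t=w_0^\mu$. Then $\sigma_t$ is a unit times $w_0^{1-\mu}dw_1\wedge\dots\wedge dw_d$. Since $\|\sigma_t\|$ is bounded, $\mu=1$.

It remains to show that the local monodromy at $t=0$ is trivial. Let $\alpha\ne0$ be a multivalued flat section of $H^{1,0}$ which is an eigenvector with eigenvalue $\zeta$. Let $\omega$ be a K\"ahler form on $X$. By the hard Lefschetz theorem, there is a flat section $\tau\ne0$ of $H^{d-1,0}$ with $\omega\cup\tau=\sigma\cup\bar\alpha$. The Hodge--Riemann relations give
\[ \int_{X_t}\alpha\wedge\tau\wedge\bar\sigma=\pm\int_{X_t}\tau\wedge\bar\tau\wedge\omega\ne0. \]
So the flat section $\alpha\wedge\tau$ is a non-zero constant multiple of $\sigma$. The $L^2$-norms of the holomorphic forms $\alpha_t$ and $\tau_t$ with respect to $\omega$ are cohomological, hence constant in $t$. Consequently their coefficients are bounded near a general point of $D$. If $\zeta\ne1$, the coefficients of $\alpha$ are bounded holomorphic functions of a root of $t$ and of $w_1,\dots,w_d$ which the monodromy multiplies by $\zeta$. So they tend to zero as $t\to0$. Then $\sigma$ vanishes along $D$, a contradiction.
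\end{proof}

To identify the monodromy group we use the following elementary fact.

\begin{lemma}\label{lem:rep}
Let $W$ be a complex representation of a finite group $\Gamma$ of dimension $r+R$, where $R\ge2$ and $r\ge(R+2)^2$. Suppose that
\[ \tbinom r2\le\dim(\Lambda^2W)^\Gamma\le\tbinom r2+\tbinom R2. \]
Then some character $\Gamma\to\{\pm1\}$ occurs in $W$ with multiplicity exactly $r$.
\end{lemma}
\begin{proof}
Decompose $W$ into blocks, each consisting of the isotypic components of an irreducible representation and of its dual. The dimension of $(\Lambda^2W)^\Gamma$ is a sum over the blocks. A block of dimension $e$ contributes $\binom e2$ if it belongs to a character with values $\pm1$, and at most $\min\{\binom e2,e^2/4\}$ otherwise.

If all blocks had dimension less than $r$, the sum would be at most $\binom{r-1}2+\binom{R+1}2<\binom r2$. So some block has dimension $e\ge r$. It belongs to a character with values $\pm1$, because $(r+R)^2/4+\binom R2<\binom r2$. Finally $e=r$, because $\binom{r+1}2>\binom r2+\binom R2$.
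\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
For a representation $W$ of a finite group $\Gamma$, put $\mu_W=\sum_p\dim(\Lambda^pW)^\Gamma x^p$. With $W_0=H^{1,0}(M_0\times A_0)$, we have
\begin{equation}\label{eq:outer}
o(X)=o(\cA_0)=(g-1)x(1+x)^d+(1+x)\mu_{W_0}.
\end{equation}
Let $\Gamma$ be the monodromy group from Lemma~\ref{lem:fibration} and let $\wt C\to C$ be the corresponding \'etale cover. Put $\wt X=X\times_C\wt C$ and $q=h^{1,0}(X_t)$. By the global invariant cycle theorem, $H^1(\wt X,\QQ)\to H^1(X_t,\QQ)$ is surjective.

The sheaves $R^pf_*\OO_X$ are locally free with nef duals \cite{Kol}. By Riemann--Roch and \eqref{eq:outer},
\[ (g-1)h^{2,0}(X_t)\le h^1(R^2f_*\OO_X)\le h^{3,0}(X)\le(g-1)\tbinom d2+2^d. \]
By the choice of $g$, we obtain $h^0(R^2f_*\OO_X)\le h^{2,0}(X_t)\le\binom d2$. The bundle $R^1f_*\OO_X$ becomes generically generated by sections on $\wt C$. So it has degree zero, and $h^1(R^1f_*\OO_X)\le gq$. Therefore
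\[ (g-1)d\le h^{2,0}(X)\le\tbinom d2+gq, \]
which forces $q\ge d$. The Albanese map of a variety of Kodaira dimension zero is surjective with connected fibres \cite{Kaw}. Hence $q=d$ and $X_t\to\Alb(X_t)$ is birational.

Since every fibre has a component of multiplicity one, the sequence $\pi_1(X_t)\to\pi_1(\wt X)\to\pi_1(\wt C)\to1$ is exact \cite[Lemma~1.5]{Nor}. It follows that $\Alb(X_t)$ maps isomorphically onto the kernel $A'$ of $\Alb(\wt X)\to\Alb(\wt C)$. Let $\wt\cA\subset\Alb(\wt X)$ be the preimage of $\wt C$. This is a $\Gamma$-equivariant principal $A'$-bundle, and $\wt X\to\wt\cA$ is birational. The representation $W=H^{1,0}(A')$ of $\Gamma$ is faithful. Computing $o(\wt\cA/\Gamma)$ and comparing with \eqref{eq:outer}, we find $\mu_W=\mu_{W_0}$.

The character $\chi_l$ has multiplicity exactly $m_l$ in $W_0$. By \eqref{eq:ml}, we can apply Lemma~\ref{lem:rep} six times, splitting off one isotypic component from both $W$ and $W_0$ each time. We obtain a homomorphism $\rho\colon\Gamma\to\{\pm1\}^6=G$ and a decomposition $W=\rho^*H^{1,0}(M_0)\oplus W'$ with $\dim W'=32$. Lemma~\ref{lem:sep}, applied to $\mu_W=\mu_{W_0}$, now gives
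\[ \frac1{|\Gamma|}\sum_{\rho(\gamma')=\gamma}\det(1+x\gamma'\mid W')=\frac1{64}\det\bigl(1+x\gamma\mid H^{1,0}(A_0)\bigr)\qquad\text{for all }\gamma\in G. \]
The constant terms show that $\rho$ is surjective. The linear term for $\gamma=1$ shows that $\ker\rho$ acts trivially on $W'$, hence on $W$. So $\rho$ is an isomorphism. The remaining linear terms give $W'\cong H^{1,0}(A_0)$.
\end{proof}

\section{Inner Hodge numbers}\label{sec:inner}

We now determine the morphism $a\colon X\to\cA$ of Proposition~\ref{prop:outer}. The exceptional locus of $X_0\to\cA_0$ is a single divisor. It is bimeromorphic to a $\PP^{15}$-bundle over $(M_0\times B_0\times\wt C_0)/\iota$, so the polynomial $o$ of its resolution is
\begin{equation}\label{eq:Q}
Q=\tfrac12(1+x)^{m+16}(1+\tilde gx)+\tfrac12(1+x)^{17}(1-x)^m.
\end{equation}

\begin{lemma}\label{lem:divisor}
The morphism $a$ has exactly one exceptional divisor $E$. Its image $Z$ satisfies $o(\wh Z)=Q$, and $X=\Proj\bigoplus_kI_Z^{(k)}$, where $I_Z^{(k)}$ is the symbolic power.
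\end{lemma}
\begin{proof}
The exceptional locus has pure codimension one, because $\cA$ is smooth. The polynomial $h(V)$ has degree at most $\dim V$ in $y$. Hence additivity and Serre duality show that the coefficient of $y^{n-1}$ in $h(X)-h(\cA)$ is $\sum_Ex^{n-1}o(\wh E)(1/x)$, summed over the exceptional divisors. The same holds for $X_0\to\cA_0$. Thus $\sum_Eo(\wh E)=Q$, and the constant term shows that there is only one $E$.

The rest is standard, cf.\ \cite{ESB}. Let $c$ be the codimension of $Z$. The discrepancy of $E$ over $\cA$ is at least $c-1$. The divisor $E'$ obtained by blowing up the generic point of $Z$ has discrepancy $c-1$, and its centre on $X$ lies in $E$. If $E'\ne E$, that discrepancy would exceed the one of $E$. So $E'=E$. Thus $o(\wh Z)=o(\wh E)$ and $a_*\OO_X(-kE)=I_Z^{(k)}$. Finally $-E$ is $a$-ample, since $E$ is the only exceptional divisor.
\end{proof}

We recall some facts about a subvariety $V$ of an abelian variety. Let $K$ be the identity component of its stabilizer. Then $V/K$ is of general type and $o(\wh V)=(1+x)^{\dim K}o(\wh{V/K})$, see \cite[\S10]{Uen}. The Gauss map of $V/K$ is generically finite \cite[\S4]{GH}, so
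\begin{equation}\label{eq:pg}
p_g(\wh V)\ge\dim(V/K)+1.
\end{equation}
Moreover $\chi(\OO_{\wh{V/K}})\ne0$ by \cite[Theorem~3]{EL}. Hence $o(\wh V)$ vanishes at $x=-1$ to order exactly $\dim K$.

\begin{lemma}\label{lem:horizontal}
The subvariety $Z$ dominates $C$.
\end{lemma}
\begin{proof}
Otherwise $Z$ is a subvariety of a fibre $A'$. By \eqref{eq:Q}, its connected stabilizer $K$ has dimension $17$. By Lemma~\ref{lem:divisor}, the action of $K$ lifts to $E$. Choose a quotient of $A'$ onto which $K$ maps by an isogeny, with kernel $\Lambda$. This exhibits both $Z$ and $E$ in the form $(K\times V)/\Lambda$, with $\Lambda$ acting on $K$ by translations. So $h(X)-h(\cA)=h(E)-h(Z)$ is divisible by $u^{17}$.

On the other hand, this difference equals $\frac1{64}\sum\phi_\gamma(x)\phi_\gamma(y)\bigl(h_\gamma(Y_0)-h_\gamma(\cB_0)\bigr)$. The terms with $\gamma\ne\iota$ are divisible by $(1+x)^{1000}$. By \eqref{eq:hone}, the term for $\iota$ is a multiple of
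\[ (1-x)^m(1-y)^m\bigl(32\,s\,u^{17}+\nu_\iota\,s^2u\bigr) \]
by a non-zero constant, where $\nu_\iota>0$. This is not divisible by $(1+x)^2$, a contradiction.
\end{proof}

Put $M=(1-\iota)A'$. Then $H^{1,0}(M)\cong H^{1,0}(M_0)$, and $A=A'/M$ satisfies $H^{1,0}(A)\cong H^{1,0}(A_0)$.

\begin{lemma}\label{lem:centre}
Let $Z_1\subset\wt\cA$ be an irreducible component of the preimage of $Z$. Its stabilizer in $G$ is $\langle\iota\rangle$. It is a principal subbundle of $\wt\cA\to\wt C$ under an abelian subvariety $K\supset M$ of dimension $m+16$.
\end{lemma}
\begin{proof}
For a fibration $V\to C'$ of a smooth projective variety over a curve, with general fibre $\Phi$, semipositivity \cite{Fuj} and Riemann--Roch give
\begin{equation}\label{eq:fujita}
p_g(V)\ge(g(C')-1)\,p_g(\Phi).
\end{equation}
Apply this to the Stein factorization of $\wh Z\to C$. Here $\Phi$ is birational to a subvariety of $A'$, so $p_g(\Phi)\ge1$ and $p_g(\wh Z)>0$. By \eqref{eq:Q}, we get $\dim Z=m+17$ and $p_g(\wh Z)\le32(g-1)+1$. Hence $p_g(\Phi)\le32$.

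By \eqref{eq:pg}, each component of a general fibre of $Z_1\to\wt C$ is invariant under an abelian subvariety of dimension at least $m-15$. There are only countably many abelian subvarieties, so one of them stabilizes a Zariski dense subset of $Z_1$. Thus the connected stabilizer $K\subset A'$ of $Z_1$ has codimension at most $47$.

Let $G_1\subset G$ be the stabilizer of $Z_1$. It preserves $K$, and
\[ Q=\frac1{|G_1|}\sum_{\gamma\in G_1}o_\gamma(\wh Z_1),\qquad o_\gamma(\wh Z_1)=o_\gamma(K)\,o_\gamma(\wh{Z_1/K}). \]
By the bound on the codimension of $K$, the polynomial $o_\gamma(\wh Z_1)$ has type $\gamma$. Its constant term is $1$. The two summands in \eqref{eq:Q} have types $1$ and $\iota$. So Lemma~\ref{lem:sep} gives $G_1=\langle\iota\rangle$ and
\[ o(\wh Z_1)=(1+x)^{m+16}(1+\tilde gx),\qquad o_\iota(\wh Z_1)=(1+x)^{17}(1-x)^m. \]

In particular $p_g(\wh Z_1)=\tilde g=g(\wt C)$. Now apply \eqref{eq:fujita} to the Stein factorization of $\wh Z_1\to\wt C$. Together with the Hurwitz formula, it shows that the general fibre of $Z_1\to\wt C$ is irreducible and has geometric genus one. By \eqref{eq:pg}, this fibre is a translate of an abelian subvariety. As before, we conclude that $\dim K=m+16$. The curve $Z_1/K$ maps birationally onto $\wt C$, so it is a section of $\wt\cA/K\to\wt C$. Finally, $o_\iota(K)(1+x)=(1+x)^{17}(1-x)^m$ shows that $\iota$ has the eigenvalue $-1$ on $K$ with multiplicity $m$. Hence $M\subset K$.
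\end{proof}

Put $\cB=\wt\cA/M$, $B=K/M$ and $S_1=Z_1/M$. We are now in the situation described before Lemma~\ref{lem:hodge}. Define
\[ Y=\Proj\bigoplus_k\bigcap_{\gamma\in G'}I_{S_\gamma}^k\longrightarrow\cB. \]
By Lemma~\ref{lem:divisor} and flat base change, $X\times_\cA\wt\cA$ is the principal $M$-bundle $Y\times_\cB\wt\cA$ over $Y$. So $Y$ is smooth. Its exceptional divisors over $\cB$ are those obtained by blowing up the sheets, and minus their sum is relatively ample. Moreover, \eqref{eq:hX0} holds with $X$ and $Y$ in place of $X_0$ and $Y_0$. Lemma~\ref{lem:sep} yields
\begin{equation}\label{eq:equivariant}
h_\gamma(Y)=h_\gamma(Y_0)\qquad\text{for all }\gamma\in G.
\end{equation}
We also have $h_\gamma(\cB)=h_\gamma(\cB_0)$.

The smoothness of $Y$ restricts how the sheets can meet. The dimension estimate in the following proof comes from work on Mukai's conjecture, cf.\ \cite{BCDD} and \cite[\S5]{ACO}.

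\begin{lemma}\label{lem:mori}
Let $c\ge3$ and let $\pi\colon Y\to\cB$ be a birational morphism of smooth projective varieties of dimension $2c+1$. Suppose that its exceptional divisors $E_i$ are the divisors obtained by blowing up pairwise distinct smooth subvarieties $S_i$ of codimension $c$, and that $-\sum E_i$ is $\pi$-ample. Then $Y$ is the normalized blow-up of $\prod I_{S_i}$, no three of the $S_i$ meet, and $\dim(S_i\cap S_j)\le1$ for $i\ne j$.
\end{lemma}
\begin{proof}
We have $K_Y=\pi^*K_\cB+(c-1)\sum E_i$. Every exceptional divisor dominates some $S_i$. So the fibres of $\pi$ and the sets $\pi^{-1}(S_i\cap S_j)$ have dimension at most $2c-1$. Near a general point of $S_i$, the map $\pi$ is the blow-up of $S_i$. A line $\ell_i$ in a general fibre of $E_i\to S_i$ satisfies $E_i\cdot\ell_i=-1$ and $E_j\cdot\ell_i=0$ for $j\ne i$.

\smallskip\noindent\emph{Claim.} Let $\Theta\subset E_i$ be a subvariety of a fibre of $\pi$ which contains no curve numerically proportional to $\ell_i$. Then this fibre contains a subvariety $\Theta'\supset\Theta$ with $\dim\Theta'\ge\dim\Theta+c-1$. For $j\ne i$, if $E_j$ or $-E_j$ is nef on $\Theta$, then it is nef on $\Theta'$.

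\smallskip
The curves $\ell_i$ have degree one for a $\pi$-ample divisor. So they belong to a proper irreducible family $\mathcal V$ of rational curves, with a universal $\PP^1$-bundle $\mathcal U\to\mathcal V$. The map $\mathcal U\to E_i$ is surjective, and all components of its fibres have dimension at least $c-2$. Let $\mathcal W$ be a component of the preimage of $\Theta$ which dominates $\Theta$. Then $\dim\mathcal W\ge\dim\Theta+c-2$. The map $\mathcal W\to\mathcal V$ is finite, since no curve of the family lies in $\Theta$. The $\PP^1$-bundle $\mathcal U_{\mathcal W}$ over $\mathcal W$ has a tautological section, which maps onto $\Theta$. Let $\Theta'$ be the image of $\mathcal U_{\mathcal W}$ in $Y$.

Suppose that $\mathcal U_{\mathcal W}\to\Theta'$ is not generically finite. Then we obtain a ruled surface, mapping generically finitely to $Y$, on which some curve is contracted to a point outside $\Theta$. The ruled surface has Picard number two, so all curves in its image are numerically proportional to $\ell_i$. Hence the tautological section is contracted as well. Two contracted curves on a surface of Picard number two contradict the Hodge index theorem. This proves the dimension estimate. For $j\ne i$, the pull-back of $\OO(E_j)$ to $\mathcal U_{\mathcal W}$ is trivial on the fibres. So it is pulled back from $\mathcal W$, where it agrees with the pull-back from $\Theta$. This proves the claim.

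Next we show that every $-E_j$ is $\pi$-nef. Otherwise, since $-K_Y$ is $\pi$-ample, the cone theorem gives an extremal ray $R$ contracted by $\pi$ with $E_j\cdot R>0$. Then $E_i\cdot R<0$ for some $i\ne j$. The curves in $R$ lie in $E_i$ and meet $E_j$. So they lie over $S_i\cap S_j$, and the exceptional locus of $R$ has codimension at least two. The length of $R$ is at least $c-1$. Let $\Theta$ be a component of a non-trivial fibre of the contraction of $R$. By \cite[Theorem~1.1]{Wis},
\[ \dim\operatorname{Exc}(R)+\dim\Theta\ge\dim Y+\operatorname{length}(R)-1, \]
so $\dim\Theta\ge c$. The divisor $E_j$ is ample on $\Theta$, and the claim applies to $\Theta\subset E_i$. It gives a subvariety $\Theta'$ of dimension at least $2c-1$ which meets $E_j$ and on which $E_j$ is nef. A component of $\Theta'\cap E_j$ has dimension at least $2c-2$ and contains no curve proportional to $\ell_j$. Applying the claim again, we find a subvariety of dimension at least $3c-3>2c-1$ in a fibre of $\pi$. This is impossible.

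By the base point free theorem, $-E_j$ is $\pi$-semiample. Since $\pi_*\OO(-kE_j)=I_{S_j}^k$, the map $\pi$ factors through the blow-up of $S_j$, and $\pi^{-1}(S_j)=E_j$. The induced birational morphism from $Y$ to the blow-up of $\prod I_{S_j}$ is finite, because $-\sum E_j$ is $\pi$-ample. This proves the first assertion.

Finally, let a point lie on $r$ of the $S_i$. The fibre over it lies in the corresponding $r$ divisors $E_i$. Starting from a point of the fibre, we apply the claim for each of them in turn. This is allowed because the divisors not yet used stay numerically trivial. So the fibre has dimension at least $r(c-1)$. Hence $r\le2$, and $\dim(S_i\cap S_j)+2(c-1)\le2c-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We apply Lemma~\ref{lem:mori} with $c=16$. If $\gamma B\cap\gamma'B$ has positive dimension, then so does every non-empty fibre of $S_\gamma\cap S_{\gamma'}\to\wt C$. Such an intersection therefore lies in finitely many fibres, and Lemma~\ref{lem:hodge} applies to $Y$.

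By \eqref{eq:hgamma}, \eqref{eq:nu} and \eqref{eq:equivariant}, the curve $\Sigma\subset\cB$ has $16f_\gamma$ components stable under a non-constant $\gamma\in G'$. Each of them lies on one of the $16$ pairs of sheets exchanged by $\gamma$, and $G'$ permutes these pairs transitively. As $f_\gamma>0$, the group $B\cap\gamma B$ is finite, and $S_1\cap S_\gamma$ has exactly $f_\gamma$ components that are $\gamma$-stable.

The sheets $S_\gamma$ and $S_{-\gamma}$ are principal bundles under the same subgroup. If they met, their intersection would have dimension at least $16$. So they are disjoint, and \eqref{eq:hone} holds for $Y$. Comparing with $Y_0$ for $\gamma=1$, we see that the two curves $\Sigma$ have the same number of components and the same sum of genera. For $Y_0$ every component has genus $\tilde g$. For $Y$ every component is an \'etale cover of $\wt C$. Hence every component of $\Sigma\subset\cB$ is a section over $\wt C$.

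The finite group $B\cap\gamma B$ therefore acts simply transitively on the components of $S_1\cap S_\gamma$, compatibly with $\gamma$. Since there is a $\gamma$-stable component, the number of such components is the order of
\[ (B\cap\gamma B)^\gamma=\ker(1-\gamma\colon B\to A). \]
So this kernel has order $f_\gamma$. Both $B$ and $(1-\gamma)A$ have dimension $16$, and the theorem follows.
\end{proof}

\section{A number theoretic obstruction}\label{sec:arith}

The following consequence of Albert's classification is what separates abelian varieties from other tori. It is the usual construction of the reflex field.

\begin{lemma}\label{lem:reflex}
Let $A$ be isogenous to a power of an abelian surface. Then the numbers $\delta(\alpha)=\det(\alpha\mid H^{1,0}(A))$ for $\alpha\in\End(A)$ are algebraic integers in one totally real or CM field of degree at most $6$. They satisfy $\delta(\alpha)\overline{\delta(\alpha)}=\deg\alpha$.
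\end{lemma}
\begin{proof}
Integrality and the formula for the degree follow from the action on $H^1(A,\ZZ)$. Let $A$ be isogenous to $S^r$ with $\dim S=2$. The algebra $\End(A)\otimes\QQ$ is semisimple. Its centre $\mathfrak Z$ is also the centre of $\End(S)\otimes\QQ$, and it is a product of totally real and CM fields \cite[\S21]{Mum}. The isomorphism class of the $\End(A)\otimes\CC$-module $H^{1,0}(A)$ is determined by the two characters of $\mathfrak Z$ on $H^{1,0}(S)$.

These form a submultiset of the four characters on $H^1(S,\CC)$, and this multiset of four characters is stable under $\operatorname{Aut}(\CC)$. So the pair has at most $\binom42=6$ conjugates. Its stabilizer fixes every $\delta(\alpha)$. The fixed field of the stabilizer has degree at most $6$ and lies in a compositum of totally real and CM fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i=0,\dots,3$, let $\gamma_i\in G'$ be the function $\psi\mapsto-(-1)^{\psi_i}$. By \eqref{eq:Delta} and \eqref{eq:f},
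\[ f_{\gamma_i}f_{-\gamma_i}=C_i\Nm(z_i) \]
with positive integers $C_i$ independent of $z$. We put $z_0=1$ and choose $z_1,z_2,z_3$ in turn.

Suppose that $z_i$ has been chosen for $i<j$. Consider all algebraic integers $\delta$ of degree at most $6$ which lie in a CM field and for which $\delta\bar\delta$ is a rational integer with
\[ \delta\bar\delta\le2^{4096}\,C_0^{63}\max_{i<j}C_i\Nm(z_i). \]
All conjugates of such a $\delta$ have the same absolute value, so there are only finitely many. They generate a Galois CM field $\Omega_j$.

Let $F'$ be the Galois closure of $F$. Complex conjugation is a double transposition in $\operatorname{Gal}(F'/\QQ)=S_4$. It is therefore trivial in every proper quotient of $S_4$, and it is not central in $S_4$. Since it is central on $\Omega_j$, it acts trivially on $\Omega_j\cap F'$. By Chebotarev's theorem, there is a prime $p_j\nmid2C_0C_j$ which splits completely in $F$, is unramified in $\Omega_j$, and has complex conjugation as its Frobenius there. Every prime of $\Omega_j$ above $p_j$ is fixed by conjugation. Consequently:
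\begin{equation}\label{eq:even}
\text{if $\delta\in\Omega_j^\times$ and $\delta\bar\delta\in\QQ$, then $\delta\bar\delta$ has even $p_j$-adic valuation.}
\end{equation}

We choose $z_j\in\OO_F$ such that $p_j$ divides $\Nm(z_j)$ exactly once. As $p_j$ splits, this holds on a whole residue class modulo $p_j^2$. We may thus avoid the finitely many values of $z_j$ at which a form \eqref{eq:Delta} with last variable $z_j$ vanishes. The resulting parameter $z$ is admissible. Let $X_0$ be the associated K\"ahler manifold.

Assume that a smooth projective variety has the Hodge numbers and plurigenera of $X_0$, and let $B\subset A$ be given by Theorem~\ref{thm:rigid}. Up to isogeny, $A$ is the product of the abelian surfaces $A_\psi$, $\psi\in\Psi$, on which $G'$ acts by the character $\gamma\mapsto\gamma(\psi)$. For every non-constant $\gamma$, we have
\[ [B]=\sum_{\gamma(\psi)=-1}[A_\psi] \]
in the free abelian group on the isogeny classes of simple abelian varieties. Subtracting the equations for $\gamma$ and $-\gamma$ shows that all non-trivial Fourier coefficients of the function $\psi\mapsto[A_\psi]$ vanish. So this function is constant, and Lemma~\ref{lem:reflex} applies to $A$.

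Consider the isogenies
\[ \beta_i\colon B\times B\to A,\qquad(b,b')\mapsto(1-\gamma_i)b+(1+\gamma_i)b'. \]
The subvarieties $(1\pm\gamma_i)A$ meet in a subgroup of $A[2]$. Hence $d_i=\deg\beta_i$ equals $2^{k_i}C_i\Nm(z_i)$ with $0\le k_i\le64$. For $j=1,2,3$, the endomorphism $\alpha_j=\beta_j\circ d_0\beta_0^{-1}$ of $A$ has degree $d_0^{63}d_j$. So $\delta_j=\delta(\alpha_j)$ satisfies
\[ \delta_j\bar\delta_j=2^{k_j+63k_0}\,C_0^{63}\,C_j\Nm(z_j). \]
By construction, $\delta_i\in\Omega_j$ for $1\le i<j$. But $p_j$ divides $\delta_j\bar\delta_j$ exactly once, so $\delta_j\notin\Omega_j$ by \eqref{eq:even}. Thus all inclusions
\[ \QQ\subset\QQ(\delta_1)\subset\QQ(\delta_1,\delta_2)\subset\QQ(\delta_1,\delta_2,\delta_3) \]
are strict. The last field has degree at least $8$, which contradicts Lemma~\ref{lem:reflex}.

Finally, $h(X_0)$ determines the numbers $f_\gamma$, by Lemma~\ref{lem:sep}, \eqref{eq:hgamma} and \eqref{eq:nu}. Since $\Nm(z_3)$ can be chosen arbitrarily large, we obtain infinitely many Hodge diamonds.
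\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cong}]
Replacing $T$ by an abelian surface in the definition of $\cA_0$ gives a smooth projective variety with the plurigenera and the outer Hodge numbers of $X_0$. By \cite[Theorem~5]{PS}, every smooth projective variety has a smooth projective birational model with arbitrarily prescribed inner Hodge numbers modulo $r$, subject only to the Hodge symmetries.
\end{proof}

If $F$ is replaced by a quartic CM field, the construction of Section~\ref{sec:construction} gives projective varieties whose invariants obey the same formulas. The examples of Theorem~\ref{thm:main} differ from these only in the values taken by the norm form.

\end{document}
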